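\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\tcbset{boxrule=0.8pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calI}{\mathcal{I}}
\newcommand{\tri}{f_{\mathsf{tri}}}
\newcommand{\quar}{f_{\mathsf{quar}}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sos}{sos}

\title{Optimal Sum-of-Squares Refutation of\\ Random Triplet and Quartet Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No tree on $n$ leaves satisfies much more than a third of $m\gg n$ random triplets or quartets. We study how much of this fact can be certified efficiently. \citet{ACLM} certify that the optimum is at most $5/9+\epsilon$, using $O(n)$ triplets or $\widetilde O(n^{3/2})$ quartets. We replace $5/9$ by the best constants that the sum-of-squares (SoS) hierarchy can achieve.
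\begin{enumerate}
\item With $O(n)$ triplets, we certify the bound $(29-2\sqrt2)/49+\epsilon$, about $0.5341$.
\item With $O(n^{3/2}\sqrt{\log n})$ quartets, we certify the bound $14/27+\epsilon$, about $0.5185$.
\item SoS of degree $n^{\Omega(\delta)}$ cannot improve either constant, even with $n^{3/2-\delta}$ triplets or $n^{2-\delta}$ quartets.
\item Quartets can be strongly refuted with only $O(n)$ constraints. The certified bound is again optimal for SoS up to $n^{3/2-\delta}$ constraints. We locate this third constant between $7/9\approx0.7778$ and $95/121\approx0.7851$.
\end{enumerate}
The main step is the exact solution of two extremal problems: how often pairwise independent leaves of a tree can satisfy a triplet, and how often three-wise independent leaves can satisfy a quartet.
\end{abstract}

\section{Introduction}

A random constraint satisfaction problem (CSP) typically becomes far from satisfiable once the number of constraints is a large multiple of the number of variables. Known efficient algorithms often need many more constraints to prove it. Over a fixed finite domain, this gap is well understood for the sum-of-squares hierarchy. The algorithms of \citet{AOW} and the lower bounds of \citet{KMOW} show that, for CSPs with random negations, it is governed by $t$-wise uniform distributions. \citet{CdX} proved the corresponding results without negations, and \citet{Yu} studied strong refutation of ordering CSPs.

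For CSPs whose solutions are trees, the first refutation algorithms are due to Arvanitakis, Chatziafratis, Luo and Makarychev \citeyearpar{ACLM}. Their work raises the following question: \emph{At a given density, what is the best upper bound that can be certified for random triplets or quartets?}

\subsection{Triplet and Quartet Reconstruction}

A \emph{cluster} of a rooted tree is the set of leaves below a vertex.

\begin{definition}[\citealp{Aho,Steel}]
A rooted binary tree satisfies the \emph{triplet} $ab|c$ if some cluster contains $a$ and $b$ but not $c$. It satisfies the \emph{quartet} $ab|cd$ if some edge separates $\{a,b\}$ from $\{c,d\}$. We denote these predicates by $\tri$ and $\quar$. An instance $\calI$ of \textsc{Triplet} or \textsc{Quartet Reconstruction} is a list of $m$ such constraints on a set $V$ of $n$ variables. Its optimum $\opt(\calI)$ is the largest fraction of them satisfied by a tree with leaf set $V$.
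\end{definition}

More generally, a \emph{phylogenetic predicate} of arity $k$ is a $\{0,1\}$-valued function of the rooted tree induced on $k$ distinct labeled leaves. Our trees are unordered. A random tree satisfies a given triplet or quartet with probability $1/3$. Under the Unique Games Conjecture, no efficient algorithm has a better worst-case approximation ratio \citep{CM}.

\subsection{Our Results: Optimal Refutation Bounds}

\paragraph{Random Instances and Certificates.}
The instance $\calI(n,m)$ has $m$ independent constraints, each on a uniformly random tuple of distinct variables. We write $\sos_r(\calI)$ for the value of the degree-$r$ SoS relaxation, defined in Appendix~\ref{sec:prelim}. It is always at least $\opt(\calI)$, and for constant $r$ it is the value of a semidefinite program of polynomial size. An upper bound on $\sos_r$ therefore gives a polynomial-time refutation algorithm.

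\paragraph{Strong Refutation.}
Theorems 1.5 and 1.6 of \citet{ACLM} certify $\opt(\calI)\le 5/9+\epsilon$ from $O(n)$ triplets or $\widetilde O(n^{3/2})$ quartets. They certify $\opt(\calI)\le1/3+\epsilon$ from $\widetilde O(n^{3/2})$ triplets or $O(n^2)$ quartets. To our knowledge, no better constants were known at the lower densities, and no strong refutation was known for quartets with $m\le n^{3/2-\delta}$.

\begin{tcolorbox}
\begin{theorem}[Triplets]\label{th:tri}
For all $\epsilon,\delta>0$ there are constants $K,r$ such that the following holds w.h.p.\ for a random triplet instance $\calI=\calI(n,m)$. If $m\ge Kn$, then
\[
\sos_r(\calI)\le \frac{29-2\sqrt2}{49}+\epsilon .
\]
If also $m\le n^{3/2-\delta}$, then $\sos_{n^{\delta/2}}(\calI)\ge \frac{29-2\sqrt2}{49}-\epsilon$.
\end{theorem}
\end{tcolorbox}

\begin{tcolorbox}
\begin{theorem}[Quartets]\label{th:quar}
There is a constant $\gamma\in[\frac79,\frac{95}{121}]$ with the following property. For all $\epsilon,\delta>0$ there are constants $K,r$ such that, w.h.p.\ for a random quartet instance $\calI=\calI(n,m)$:
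\begin{enumerate}
\item If $m\ge Kn^{3/2}\sqrt{\log n}$, then $\sos_r(\calI)\le\frac{14}{27}+\epsilon$. If also $m\le n^{2-\delta}$, then $\sos_{n^{\delta/3}}(\calI)\ge\frac{14}{27}-\epsilon$.
\item If $m\ge Kn$, then $\sos_r(\calI)\le\gamma+\epsilon$. If also $m\le n^{3/2-\delta}$, then $\sos_{n^{\delta/2}}(\calI)\ge\gamma-\epsilon$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

In particular, SoS of constant degree needs $n^{3/2-o(1)}$ triplets or $n^{2-o(1)}$ quartets to certify a bound close to $1/3$. The exponents that \citet{ACLM} obtained for that task are thus optimal for SoS. Our lower bounds concern SoS only, and we do not determine $\gamma$ exactly.

\paragraph{Limited Independence on Trees.}
Random leaves $a_1,\dots,a_k$ of a tree are \emph{$t$-wise independent} if there is a measure $\mu$ such that any $t$ of them have joint law $\mu^{\otimes t}$. Let $\beta_t(f)$ be the supremum, over finite rooted binary trees and $t$-wise independent leaves, of the probability that the leaves are distinct and satisfy $f$.

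\citet{ACLM} introduced this quantity. They showed that $\beta_t(f)+\epsilon$ can be certified from $\widetilde O(n^{t/2})$ constraints (their Theorem B.7), and that $\beta_2(\tri)$ and $\beta_3(\quar)$ are at most $5/9$ (their Lemmas 4.1 and 4.2). They also observed that $\beta_2(\tri)\ge1/2$. Our main contribution is the following.

\begin{tcolorbox}
\begin{theorem}\label{th:beta}
We have
\[
\beta_2(\tri)=\frac{29-2\sqrt2}{49},\qquad
\beta_3(\quar)=\frac{14}{27},\qquad
\frac79\le\beta_2(\quar)\le\frac{95}{121}.
\]
\end{theorem}
\end{tcolorbox}

The two extremal trees are quite different. For triplets, it is a chain of pairs of leaves whose masses decay geometrically towards the root. For quartets, it consists of three complete binary trees of equal mass joined at a vertex.

Theorem~\ref{th:general} shows that $\beta_t(f)$ is the SoS value of a random instance of any phylogenetic predicate $f$, for $m$ roughly between $n^{t/2}$ and $n^{(t+1)/2}$. Together with Theorem~\ref{th:beta}, it gives Theorems~\ref{th:tri} and~\ref{th:quar} with $\gamma=\beta_2(\quar)$. We prove it by reduction to the finite-domain theorems of \citet{CdX}, from which the factor $\sqrt{\log n}$ is inherited.

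\paragraph{Organization.}
Sections~\ref{sec:tri}, \ref{sec:three} and~\ref{sec:two} prove the three parts of Theorem~\ref{th:beta}. Each gives an upper bound followed by a construction. Appendix~\ref{sec:prelim} defines the relaxation and states the results we cite. Appendix~\ref{sec:sos} proves the general theorem.

\section{The Exact Bound for Pairwise Independent Triplets}\label{sec:tri}

We begin with conventions used in all three sections. Given a finite tree, delete the leaves of mass zero and hang an infinite complete binary tree below every other leaf. Let each sampled leaf continue down an independent uniformly random ray. This preserves $t$-wise independence. The measure $\mu$ now lives on rays, which we still call leaves. It has no atoms, so the sampled leaves are almost surely distinct. We prove all upper bounds in this setting.

Conversely, truncating such a tree at a large depth gives a finite example, in which two sampled leaves coincide with arbitrarily small probability. In constructions we may therefore count a tuple as satisfied whenever a separating cluster or edge exists, even if $a=b$ or $c=d$.

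We use the same letter for a set of leaves and for its mass under $\mu$, and we write $x_+=\max(x,0)$. In this section $a,b,c$ are pairwise independent, and
\[
[XYZ]=\Pr(a\in X,\ b\in Y,\ c\in Z),\qquad
\sigma(X)=\Pr(a,b,c\in X\text{ and }ab|c).
\]
After exchanging $a$ and $b$ with probability $1/2$, we may assume that $[XYZ]=[YXZ]$. Finally, let $E_*=(4-\sqrt2)/7$. It satisfies
\begin{equation}\label{eq:Estar}
7E_*^2-8E_*+2=0,\qquad
\frac12+\frac{E_*^2}{4}=\frac12+\frac{(1-2E_*)^2}{2}=\frac{29-2\sqrt2}{49}.
\end{equation}

\subsection{Upper Bound}

Let $C\subseteq X$ be clusters. The \emph{blocks} of $X\setminus C$ are the clusters $X_1,\dots,X_q$ that hang off the path from $X$ to $C$, listed from the top. Put $U_i=X_1\cup\dots\cup X_{i-1}$. The first inequality below is the argument behind the bound $5/9$ of \citet{ACLM}.

\begin{lemma}\label{lem:cut}
Let $E=X\setminus C$. Then $\sigma(X)\le C^2+E^2$, and the triples with $a\in E$ contribute at most $E^2$ to $\sigma(X)$.
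\end{lemma}

\begin{proof}
Consider a satisfied triple inside $X$. Suppose that $a,b$ are neither both in $C$ nor in a common block, and let $X_i$ be the first block containing one of them. Their least common ancestor is the parent of $X_i$, so $c\in U_i$. Hence
\[
\sigma(X)\le C^2+\sum_i(X_i^2+2X_iU_i)=C^2+E^2.
\]
Similarly, $a\in X_i$ forces $b\in X_i$ or $c\in U_i$, and $\sum_i(X_i^2+X_iU_i)\le E^2$.
\end{proof}

Take the smallest cluster inside $X$ of mass greater than $X/2$. Let $A\le B$ be its children, and let $E=X\setminus(A\cup B)$. We call $(A,B,E)$ the \emph{centroid partition} of $X$. Each part has mass at most $X/2$, and $0\le X-2B\le E$. Lemma~\ref{lem:cut}, applied with $C=B$ and with $C=A\cup B$, gives
\begin{equation}\label{eq:centroid}
\frac{\sigma(X)}{X^2}\le\frac12+\frac12\min(e,1-2e)^2,\qquad\text{where } e=E/X.
\end{equation}

The next lemma limits how much a block can gain from the leaves above it.

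\begin{lemma}\label{lem:block}
If $X$ is a cluster and $U$ is disjoint from $X$, then $[XUX]+\sigma(X)\le\frac23X(X+U)$.
\end{lemma}

\begin{proof}
Let $u=U/X$ and $F=([XUX]+\sigma(X))/X^2$. We must show that $F\le\frac23(1+u)$. The two events are disjoint and both imply $a,c\in X$. So $F\le1$, and we may assume that $u<1/2$.

Let $E$ and $e$ be as in~\eqref{eq:centroid}, and put $\rho=\min(e,1-2e)\le1/3$. If $\rho\le1-2u$, then
\[
F\le u+\frac12+\frac{\rho^2}2\le u+\frac12+\frac{1-2u}6=\frac23(1+u).
\]
Otherwise $1-2u<e<u$, and in particular $u>1/3$. The triples with $a\in X\setminus E$ contribute at most $(X-E)X$ to the two events together. Those with $a\in E$ contribute at most $EU+E^2$, by Lemma~\ref{lem:cut}. Therefore
\[
F\le1-e+eu+e^2=1-u(1-2u)+(e-u)(e-1+2u)\le1-\frac{1-2u}3=\frac23(1+u).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tri-upper}
If $(A,B,E)$ is the centroid partition of the whole tree, then $\Pr(ab|c)\le\frac12+\frac14E^2$.
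\end{lemma}

\begin{proof}
Let $X_1,\dots,X_q$ be the blocks of $E$. Put $Z_i=X_{i+1}\cup\dots\cup X_q$ and $W_i=Z_i\cup A\cup B$. Thus $U_i,X_i,W_i$ partition the leaves. Let $D=B-A$. Since $B\le1/2$, we have $D\le E$.

A satisfied triple that avoids $E$ has $a,b\in A$ or $a,b\in B$. Such triples have probability at most $A^2+B^2-\sum_i[BBX_i]$. The satisfied triples for which $X_i$ is the first block met have probability
\[
[W_iW_iX_i]+[X_iX_iW_i]+\sigma(X_i).
\]
By pairwise independence, $[W_iW_iX_i]=W_iX_i-R_i$, where $R_i=[W_iX_iX_i]+[W_iU_iX_i]$. Also, $\sum_i(W_iX_i+X_i^2/2)$ telescopes to $(1-(A+B)^2)/2$. It follows that
\begin{equation}\label{eq:gains}
\Pr(ab|c)\le\frac12+\frac{D^2}2+\sum_{i=1}^q g_i,\qquad
g_i=[X_iX_iW_i]+\sigma(X_i)-R_i-[BBX_i]-\frac{X_i^2}2.
\end{equation}

We bound $g_i$ in two ways, omitting the index $i$. First,
\[
[XXW]\le X^2-[XXX]=[XUX]+[XWX]\le[XUX]+R.
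\]
Lemma~\ref{lem:block} then gives
\begin{equation}\label{eq:g1}
g\le \tfrac16X^2+\tfrac23XU.
\end{equation}
Second, split the event $\{a\in B,\ c\in X\}$ according to whether $b$ lies in $B$, $A$, $Z$ or $X\cup U$. This gives $BX\le[BBX]+AX+ZX+R$. Hence $R+[BBX]\ge Xh$, where $h=h_i=(D-Z_i)_+$. Since $[XXW]+\sigma(X)\le X^2$, we get
\begin{equation}\label{eq:g2}
g\le\tfrac12X^2-Xh.
\end{equation}

Note that $h_{i-1}=(h_i-X_i)_+$. We claim that
\begin{equation}\label{eq:telescope}
g_i+\frac{h_i^2-h_{i-1}^2}2\le\frac{X_i^2}4+\frac{X_iU_i}2=\frac{U_{i+1}^2-U_i^2}4 .
\end{equation}
If $h\ge X$, the left side is at most $0$ by~\eqref{eq:g2}. If $X/2<h<X$, it is at most $(X-h)^2/2\le X^2/8$, again by~\eqref{eq:g2}. If $h\le X/2$, add $3/4$ of~\eqref{eq:g1} to $1/4$ of~\eqref{eq:g2}. This gives $g\le X^2/4+XU/2-Xh/4$, and $Xh/4\ge h^2/2$. The claim follows.

Now sum~\eqref{eq:telescope} over $i$. We have $h_q=D$, $h_0=(D-E)_+=0$ and $U_{q+1}=E$. So $D^2/2+\sum_ig_i\le E^2/4$, and~\eqref{eq:gains} completes the proof.
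\end{proof}

Use Lemma~\ref{lem:tri-upper} when $E\le E_*$, and~\eqref{eq:centroid} when $E_*\le E\le1/2$. By~\eqref{eq:Estar}, we obtain $\beta_2(\tri)\le(29-2\sqrt2)/49$.

\subsection{A Matching Distribution}

For each level $j\ge0$, take two sibling leaves $j^+,j^-$, each of mass $u_j$, where
\[
u_0=(1-E_*)/2,\qquad u_j=3^{-j}E_*\quad(j\ge1).
\]
Join the pair at level $j$ to the tree formed by the lower levels, so that levels $0,\dots,j$ form a cluster for every $j$. Put $w_i=\sum_{1\le j<i}u_j$, which is less than $E_*/2<u_0$. For $j\ge1$ we have $2\sum_{i>j}u_i=u_j$. Together with~\eqref{eq:Estar}, this gives
\begin{equation}\label{eq:balance}
\sum_{i\ge1}2u_i(u_0-w_i)=\sum_{i\ge1}2u_i(u_0-u_i/2)=E_*u_0-E_*^2/8=u_0^2 .
\end{equation}

The table defines the distribution. The signs $s,s',s''$ take all values. A starred row is also included with $a$ and $b$ exchanged, with the same probability.
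\begin{center}
\begin{tabular}{llll}
\toprule
Row & $(a,b,c)$ & Range & Probability\\
\midrule
1 & $(j^s,j^s,j^{-s})$ & $j\ge0$ & $u_j^2$\\
2 & $(j^s,j^{-s},0^{s'})$ & $j\ge1$ & $u_j^2/2$\\
3* & $(j^s,0^{s'},i^{s''})$ & $i>j\ge1$ & $u_iu_j/2$\\
4 & $(0^s,0^{-s},i^{s'})$ & $i\ge1$ & $u_i(u_0-w_i)$\\
5* & $(j^s,i^{s'},j^s)$ & $i>j\ge1$ & $u_iu_j$\\
6* & $(0^s,i^{s'},0^s)$ & $i\ge1$ & $u_i(u_0-u_i/2)$\\
\bottomrule
\end{tabular}
\end{center}

We check that every pair of leaves receives the product of its masses. Consider $(a,b)$ first. Equal leaves receive it from row 1. Siblings receive it from row 2, or from row 4 and~\eqref{eq:balance}. Leaves at distinct positive levels receive it from row 5. Leaves at levels $0$ and $j\ge1$ receive $u_j^2/2$ from row 3 and $u_j(u_0-u_j/2)$ from row 6.

Now consider $(a,c)$. Siblings receive the right mass from row 1. Equal leaves receive it from row 5, or from row 6 and~\eqref{eq:balance}. For $i>j\ge1$, the levels $(j,i)$ receive it from row 3, and the levels $(i,j)$ from the exchanged row 5. The levels $(j,0)$ receive $u_j^2/2$ from row 2 and $u_j(u_0-u_j/2)$ from the exchanged row 6. The levels $(0,i)$ receive $u_iw_i$ from the exchanged row 3 and $u_i(u_0-w_i)$ from row 4. The pair $(b,c)$ follows by symmetry.

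Rows 1--4 satisfy $ab|c$. Rows 5 and 6 are the triples with $a=c$ or $b=c$, and their total probability is $4\sum_{j\ge0}u_j^2=(1-E_*)^2+E_*^2/2$. By~\eqref{eq:Estar},
\[
\Pr(ab|c)=2E_*-\tfrac32E_*^2=\tfrac12+\tfrac14E_*^2.
\]
Merging all levels above $N$ into one leaf gives a finite tree, with a loss that vanishes as $N\to\infty$. Hence $\beta_2(\tri)=(29-2\sqrt2)/49$.

\section{The Exact Bound for Three-wise Independent Quartets}\label{sec:three}

Quartets do not depend on the root, so we regard the tree as unrooted and choose a convenient new root. It is either a vertex, with three branches $A,B,C$, or the midpoint of an edge, in which case one of the three branches is empty. Clusters and triplets refer to the new root. In this section $a,b,c,d$ are three-wise independent.

\subsection{Upper Bound}

Four leaves induce one of three rooted shapes: a \emph{comb} $(((w,x),y),z)$, a \emph{balanced} tree $((w,x),(y,z))$, or a \emph{fork} $((w,x),y,z)$. Each displays the quartet $wx|yz$.

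\begin{lemma}\label{lem:identity}
We have $\Pr(ab|cd)=\frac23-4ABC-\Lambda$, where
\[
\Lambda=\Pr(\text{balanced and satisfied})+\tfrac12\Pr(\text{comb and violated}).
\]
\end{lemma}

\begin{proof}
Let $N$ count the satisfied triplets among $ab|c$, $ab|d$, $cd|a$, $cd|b$. Three independent leaves satisfy exactly one of their three triplets, unless they lie in three different branches. So $N$ has mean $\frac43(1-6ABC)$.

If $ab|cd$ holds, then $N=4$ for the balanced shape and $N=2$ otherwise. If it fails, then $N=1$ for the comb and $N=0$ otherwise. So $N/2$ has mean $\Pr(ab|cd)+\Lambda$.
\end{proof}

We next show that $\Lambda$ must be large when the branches have unequal masses. For a branch $X$, let $D_X\ge0$ be the difference between the masses of the other two branches.

\begin{lemma}\label{lem:loss}
We have $\Lambda\ge\sum_{X\in\{A,B,C\}}\psi(X,D_X)$, where $\psi(X,D)=XD^2-D^3/3$ for $D\le X$, and $\psi(X,D)=DX^2-X^3/3$ for $D\ge X$.
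\end{lemma}

\begin{proof}
For $a,b$ in a common branch, let $S(a,b)$ be the smallest cluster containing both. Fix a branch $X$, and let $Y\ge Y'$ be the other two. Condition on $S(a,b)=S$ for a cluster $S\subseteq X$. Each of $c,d$ still has law $\mu$. Splitting the event $c\in Y$ according to the position of $d$ gives
\[
Y\le\Pr(c,d\in Y\mid S)+\Pr(c\in Y,\ d\in S\mid S)+Y'+X-S.
\]
The first event produces a satisfied balanced shape, and the second a violated comb. Average this inequality with the one obtained by exchanging $c$ and $d$, and then average over $S$. We obtain
\[
\Lambda\ge\sum_X\iint_{X\times X}\bigl(S(a,b)-\theta_X\bigr)_+\,d\mu\,d\mu,\qquad \theta_X=X-D_X.
\]

For any cluster $P$, the integral $\iint_{P\times P}S$ is the $\mu^{\otimes3}$-measure of the triples in $P$ that violate $ab|c$. It therefore equals $\frac23P^3$. Writing $\theta=\theta_X$, we get
\begin{equation}\label{eq:integral}
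\iint_{X\times X}(S-\theta)_+=\tfrac23X^3-\theta X^2+\iint_{X\times X}(\theta-S)_+ .
\end{equation}
If $\theta\le0$, this equals $\psi(X,D_X)$. If $\theta=X$, then $\psi(X,D_X)=0$ and there is nothing to prove.

Let $0<\theta<X$. Choose a cluster in $X$ of mass greater than $\theta$ whose children $P,P'$ have mass at most $\theta$. The last integral in~\eqref{eq:integral} is at least $h(P)+h(P')$, where $h(x)=\theta x^2-\frac23x^3$. The function $h$ increases on $[0,\theta]$ and satisfies $h(x)+h(\theta-x)=\theta^3/3$. So~\eqref{eq:integral} is at least $\frac23X^3-\theta X^2+\frac13\theta^3=\psi(X,D_X)$.
\end{proof}

\begin{lemma}
$\beta_3(\quar)\le14/27$.
\end{lemma}

\begin{proof}
Take a centroid, that is, a vertex with branches $A\le B\le C\le1/2$.

Suppose first that $C\ge2/5$. Put the root on the edge that cuts off $C$, so that the branches have masses $C$, $1-C$ and $0$. Lemmas~\ref{lem:identity} and~\ref{lem:loss} give $\Pr(ab|cd)\le\frac23-2C^2+\frac83C^3$. This expression decreases on $[0,1/2]$, and at $C=2/5$ it equals $194/375<14/27$.

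Now suppose that $C<2/5$, and put the root at the centroid. Then $D_X<1/5<X$ for every branch $X$. Write $(A,B,C)=(\frac13+x,\frac13+y,\frac13+z)$ and $\kappa=x^2+y^2+z^2$. Since $x+y+z=0$,
\[
ABC=\tfrac1{27}-\tfrac16\kappa+xyz,\qquad\sum_X XD_X^2=\kappa-9xyz,\qquad\sum_XD_X^2=3\kappa .
\]
The last identity gives $\sum_XD_X^3/3\le\kappa/5$. The two lemmas now yield
\[
\Pr(ab|cd)\le\tfrac{14}{27}-\tfrac13\kappa+5xyz+\tfrac15\kappa .
\]
We have $0\le z<1/15$, $xy\le z^2/4$ and $\kappa\ge\frac32z^2$. Hence $5xyz\le5z\kappa/6\le\kappa/18$. Since $\frac1{18}+\frac15<\frac13$, the lemma follows.
\end{proof}

\subsection{A Matching Distribution}

Let each branch be an infinite complete binary tree with uniform measure of total mass $1/3$. By Lemma~\ref{lem:identity}, it suffices to find a three-wise independent distribution with $\Lambda=0$.

For $a,b$ in the same branch, let $s_{ab}=3S(a,b)\le1$. For fixed $a$ and uniformly random $b$ in its branch, $s_{ab}$ has mean $\sum_{j\ge0}2^{-j-1}2^{-j}=2/3$. We define a density $\varphi$ with respect to $\mu^{\otimes4}$ by the following table. It is extended by the eight symmetries of $ab|cd$, and it is zero elsewhere.
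\begin{center}
\begin{tabular}{lll}
\toprule
Row & Configuration & $\varphi$\\
\midrule
1 & $a,b,c$ in one branch with $ab|c$, and $d$ in another & $3/2$\\
2 & all in one branch, with shape $((a,c),(b,d))$ & $6/s_{ab}$\\
3 & $a,b$ in one branch, $c$ in a second, $d$ in the third & $3(1+s_{ab})/2$\\
4 & $a,c$ in one branch, $b$ in a second, $d$ in the third & $1/4$\\
5 & $a,c$ in one branch, $b,d$ together in another & $(13-3s_{ac}-3s_{bd})/4$\\
\bottomrule
\end{tabular}
\end{center}
The density is nonnegative, and it vanishes on satisfied balanced shapes and on violated combs. By symmetry, three-wise independence follows once $\int\varphi\,d\mu(d)=1$ for all distinct $a,b,c$. Up to exchanging $a$ and $b$, there are five cases.
\begin{itemize}
\item All three lie in one branch and $ab|c$. Row 1 gives $\frac23\cdot\frac32=1$.
\item All three lie in one branch and $ac|b$. Row 2 applies when $d$ is in the child of $S(a,b)$ that contains $b$. This child has mass $s_{ab}/6$, so the integral is $1$.
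\item Only $a,b$ share a branch. Row 1, with $ab|d$, gives $(1-s_{ab})/2$. Row 3 gives $(1+s_{ab})/2$.
\item Only $a,c$ share a branch. Row 1, with $cd|a$, gives $s_{ac}/4$. Row 4 gives $1/12$, and row 5 gives $(11-3s_{ac})/12$.
\item They lie in three branches. Row 3 gives $\frac13\cdot\frac32\cdot\frac53=\frac56$, and row 4 gives $\frac23\cdot\frac14=\frac16$.
\end{itemize}
The total is $1$ in every case. Thus $\beta_3(\quar)=\frac23-\frac4{27}=\frac{14}{27}$.

\section{Upper and Lower Bounds for Pairwise Independent Quartets}\label{sec:two}

Now $a,b,c,d$ are only pairwise independent. We call $ab$ and $cd$ the \emph{matched} pairs, and the other four the \emph{cross} pairs.

\subsection{Upper Bound}

A path in the unrooted tree partitions the leaves into blocks $X_0,\dots,X_{q+1}$. The blocks $X_0$ and $X_{q+1}$ lie beyond its two ends, and the others hang off it in order. Group them into four consecutive sets $L,M,M',L'$, with $X_0\subseteq L$ and $X_{q+1}\subseteq L'$. The sets $M$ and $M'$ may be empty.

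\begin{lemma}\label{lem:certificate}
We have $\Pr(ab|cd)\le(1+4Q)/3$, where
\[
Q=L^2+L'^2+2M^2+2M'^2-\sum_{X_i\subseteq M\cup M'}X_i^2 .
\]
\end{lemma}

\begin{proof}
The first step uses the signed cut from MaxCut-based quartet algorithms \citep{SnirRao,CMA}. Let $\chi=1$ on $L\cup M$ and $\chi=-1$ elsewhere. By pairwise independence,
\[
\chi_a\chi_b+\chi_c\chi_d-\tfrac12(\chi_a+\chi_b)(\chi_c+\chi_d)
\]
has mean zero. It equals $4$ when the cut separates $\{a,b\}$ from $\{c,d\}$. It equals $-2$ when the cut splits both matched pairs, in which case the quartet is violated. Otherwise it is $0$. So the first event has probability at most $(1-\Pr(ab|cd))/2$.

Every other satisfied quartet has at least three leaves on one side, say in $L\cup M$. Regard $L$, the blocks of $M$, and $M'\cup L'$ as positions on a line. Suppose that neither matched pair shares a position. The paths from $a$ to $b$ and from $c$ to $d$ are disjoint, so they span disjoint intervals of positions. The two middle leaves then form a cross pair in two different blocks of $M$. Hence the satisfied quartets with at least three leaves in $L\cup M$ have probability at most
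\[
2\Bigl(L^2+\sum_{X_i\subseteq M}X_i^2\Bigr)+4\Bigl(M^2-\sum_{X_i\subseteq M}X_i^2\Bigr).
\]
Adding the same bound for the other side gives $\Pr(ab|cd)\le(1-\Pr(ab|cd))/2+2Q$.
\end{proof}

The bound $\beta_2(\quar)\le95/121$ now follows from the next lemma.

\begin{lemma}
Every tree has a path and a grouping with $Q\le41/121$.
\end{lemma}

\begin{proof}
Scale the total mass to $11$, so that the goal is $Q\le41$. Start at a centroid and walk into each of its two heaviest branches. Always move to the heavier child, and stop at the first cluster of mass at most $4$, which may be the branch itself. The resulting path satisfies $X_1\le X_0\le4<X_0+X_1$, and likewise at its other end. We can therefore write
\[
X_0=4-x,\quad X_1=x+y,\qquad X_{q+1}=4-x',\quad X_q=x'+y',
\]
where $y,y'>0$, $0\le x\le2-y/2$ and $0\le x'\le2-y'/2$. Put $s=x+x'$ and $w=y+y'$. The blocks $X_1,\dots,X_q$ have total mass $3+s$.

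\medskip\noindent\emph{Case 1: $X_1$ or $X_q$ has mass at least $(3+s)/2$.}
Say it is $X_1$. Take $L=X_0$, $M=X_1$ and $L'=X_{q+1}$, and put $z=M'$. Then $Q\le L^2+M^2+L'^2+2z^2$. The numbers $L,M,L'$ lie in $[0,4]$ and sum to $11-z$. If $z\le2$, convexity gives
\[
Q\le32+(3-z)^2+2z^2=41+3z(z-2)\le41.
\]
If $z>2$, we use $L\ge M\ge z$ and $L'\ge2$. These imply $z\le3$ and
\[
Q\le(9-2z)^2+z^2+4+2z^2=41+(z-2)(7z-22)\le41.
\]

\noindent\emph{Case 2: both have mass less than $(3+s)/2$.}
Then $q\ge3$ and $w<3$. For given $L$ and $L'$, put $H=11-L-L'$, so that $2M^2+2M'^2=H^2+(M-M')^2$. Lay out the blocks between $L$ and $L'$ on an interval of length $H$. If the block $X_j$ contains the midpoint, cutting at its nearer end gives $(M-M')^2\le X_j^2$.

First take $L=X_0$ and $L'=X_{q+1}$. Then $j\notin\{1,q\}$, so
\begin{align*}
Q-41&\le(4-x)^2+(4-x')^2+(3+s)^2-X_1^2-X_q^2-41\\
&=s(s-2)-2xy-y^2-2x'y'-y'^2 .
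\end{align*}
We may assume that the last expression is positive, so $s>2$. It is convex in $(x,x')$ on the box $[0,2-y/2]\times[0,2-y'/2]$, and it is nonpositive at the three corners with $xx'=0$. So it is positive at the fourth corner, where it equals $8-7w+w^2/4$. As $w<3$, this forces $w<6/5$.

Next take $L=X_0$ and $L'=X_q\cup X_{q+1}$, so that $H=3+x-y'$. If $X_1\ge H/2$, cut just after $X_1$. Otherwise cut as above, with $j\ne1$. In both cases,
\[
Q\le(4-x)^2+(4+y')^2+H^2-X_1^2+(2X_1-H)_+^2 .
\]
Expanding, and using $x(x-2)\le0$ and $x\le2-y/2$, we get
\[
Q-41\le2y'+2y'^2-y^2-2xw+\bigl(\tfrac32y+y'-1\bigr)_+^2 .
\]
The mirror-image grouping satisfies the same bound with primed and unprimed letters exchanged. Of the two expressions in parentheses, the larger is at most $\frac32w-1\le\frac23w$, and the smaller is at most $\frac54w-1\le\frac5{12}w$. The two bounds therefore sum to at most
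\[
2w-2sw+w^2+\bigl(\tfrac49+\tfrac{25}{144}\bigr)w^2\le-2w+\tfrac53w^2\le0 .
\]
So one of these two groupings has $Q\le41$.
\end{proof}

\subsection{A Distribution of Value \texorpdfstring{$7/9$}{7/9}}

Take a path with one leaf hanging at each point of $[0,2]$. Attach sibling leaves $A,B$ at its left end and sibling leaves $A',B'$ at its right end. Let $6\mu$ be Lebesgue measure on $[0,2]$ plus unit masses at these four leaves.

The table defines a measure on quartets. In it, $\ell$ is uniform in $\{A,B\}$, its sibling is $\bar\ell$, and $\ell'$ is independent and uniform in $\{A',B'\}$. We also include the mirror images $3',\dots,7'$ of rows $3,\dots,7$, obtained by reflecting the path.
\begin{center}
\begin{tabular}{lllll}
\toprule
Row & Quartet & Range & Density & Mass\\
\midrule
1 & $\ell,\ell'\mid\ell,\ell'$ & & & $4$\\
2 & $\ell,y\mid z,\ell'$ & $y<1<z<y+1$ & $4$ & $2$\\
3 & $\ell,\ell\mid\bar\ell,z$ & $1<z<2$ & $2$ & $2$\\
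4 & $A,B\mid y,z$ & $0<y<z<1$ & $2$ & $1$\\
5 & $A,B\mid y,\ell'$ & $0<y<1$ & $2(1-y)$ & $1$\\
6 & $\ell,y\mid z,\ell'$ & $0<y<z<1$ & $2$ & $1$\\
7 & $\ell,y\mid z,2+y-z$ & $0<y<z<1$ & $2$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
The total mass is $18$. Divide by $18$ and apply a uniformly random symmetry of $ab|cd$. The result is pairwise independent if the following holds before dividing. Each unordered pair of distinct leaves occurs with mass (or density) $2$ as a matched pair and $4$ as a cross pair. For a repeated leaf such as $AA$, the numbers are $1$ and $2$. We verify this up to reflection, noting that the table is invariant under exchanging $A$ with $B$ and $A'$ with $B'$.
\begin{itemize}
\item The pair $AA$ has matched mass $1$ from row 3 and cross mass $2$ from row 1. The pair $AB$ has matched mass $2$ from rows 4 and 5, and cross mass $4$ from row 3.
\item The four pairs in $\{A,B\}\times\{A',B'\}$ have total matched mass $8$ from row 1. Their total cross mass is $8+2+2+2+1+1=16$, from rows $1,2,5,5',6,6'$.
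\item Let $0<x<1$. The pairs $Ax$ and $Bx$ have total matched density $4x+2(1-x)+2(1-x)=4$, from rows $2,6,7$. Their total cross density is $4+4(1-x)+2x+2x=8$, from rows $4,5,6,7$.
\item With $1+x$ in place of $x$, the matched density is $2+2x+2(1-x)=4$, from rows $3,5',6'$. The cross density is $4(1-x)+4+2x+2x=8$, from rows $2,3,6',7$.
\item Two points of $(0,1)$ have matched density $2$ from row 4, and cross density $4$ from rows 6 and 7.
\item Let $x<1<x'$. This pair has matched density $2$, from row 7 if $x+x'>2$ and from row $7'$ if $x+x'<2$. It has cross density $4$, from row 2 if $x'-x<1$ and from rows $7,7'$ if $x'-x>1$.
\end{itemize}

Only row 1 is violated, so the quartet holds with probability $14/18$. Merging each of $N$ equal subintervals of $[0,2]$ into one leaf gives a finite tree and loses $O(1/N)$. Hence $\beta_2(\quar)\ge7/9$, which completes the proof of Theorem~\ref{th:beta}.

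\appendix

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A \emph{degree-$r$ solution} gives, for each $S\subseteq V$ with $|S|\le r$, a distribution over rooted binary trees $T_S$ with leaf set $S$. These distributions must be consistent under restriction to subsets. In addition, the \emph{moment matrix} must be positive semidefinite. It is indexed by pairs $(S,\tau)$ with $|S|\le r/2$, and its entries are $\Pr(T_S=\tau,\ T_{S'}=\tau')$, computed in the distribution on $S\cup S'$. The value of the solution is the average probability that a constraint of $\calI$ is satisfied, and $\sos_r(\calI)$ is the maximum value.
\end{definition}

The usual relaxation of a CSP over a finite domain $\Omega$ is defined in the same way, with maps $S\to\Omega$ in place of trees. For a relation $P\subseteq\Omega^k$, let $\opt_t(P)$ be the maximum probability of $P$ under a $t$-wise independent distribution, over all marginals $\mu$. We use the single-relation case of two theorems.

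\begin{theorem}[{\citealp[Theorems 1.3 and 1.2]{CdX}}]\label{th:cdx}
Fix $P\subseteq\Omega^k$, $2\le t\le k$ and $\epsilon>0$. Let $m_t=n^{t/2}$ for even $t$, and $m_t=n^{t/2}\sqrt{\log n}$ for odd $t$. Consider a binomial random instance with $m=\Delta n$ expected constraints.
\begin{enumerate}
\item There are constants $K_0,r_0$ such that, if $m\ge K_0m_t$, then w.h.p.\ every degree-$r_0$ solution has value at most $\opt_t(P)+\epsilon$.
\item W.h.p.\ there is a solution of degree $\Omega\bigl(n/(\Delta^{2/(t-1)}\log\Delta)\bigr)$ and value at least $\opt_t(P)-o(1)$.
\end{enumerate}
\end{theorem}

Both statements transfer to $\calI(n,m)$. When $n\le m=o(n^k)$, the two models can be coupled so that w.h.p.\ they differ in $o(m)$ constraints. This changes the value of every solution by $o(1)$. We need larger $m$ only in part 1. There, split the constraints into groups of size between $K_0m_t$ and $3K_0m_t$. Each group fails the bound with probability $o(1)$, so by Markov's inequality the failing groups w.h.p.\ contain $o(m)$ constraints.

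\section{Strong Refutation}\label{sec:sos}

\begin{theorem}\label{th:general}
Let $f$ be a phylogenetic predicate of arity $k$, let $2\le t\le k$, and let $\epsilon,\delta>0$. There are constants $K,r$ such that the following holds w.h.p.\ for $\calI=\calI(n,m)$.
\begin{enumerate}
\item If $m\ge Km_t$, then $\sos_r(\calI)\le\beta_t(f)+\epsilon$.
\item If $Kn\le m\le n^{(t+1)/2-\delta}$, then $\sos_{n^{\delta/t}}(\calI)\ge\beta_t(f)-\epsilon$.
\end{enumerate}
\end{theorem}

For part 1 we pass to a finite domain, as \citet{ACLM} do using the coarse solutions of \citet{CM}. We define the coarsening from a few sampled variables, so that it can be applied to an SoS solution.

\begin{proof}[Proof of part 1]
Let $N$ be a large constant, and let $\tau$ be a rooted binary tree with $N$ labeled leaves. Let $\Omega_\tau$ be its set of edges, including one extra edge above the root. Attach a new leaf to the midpoint of every edge. Let $P_\tau\subseteq\Omega_\tau^k$ consist of the tuples of distinct edges whose new leaves satisfy $f$. By definition, $\opt_t(P_\tau)\le\beta_t(f)$.

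There are finitely many $\tau$. So by Theorem~\ref{th:cdx} there is an even constant $r_0\ge k$ such that, w.h.p., the following holds for all $\tau$. Every degree-$r_0$ solution for the relation $P_\tau$ on the tuples of $\calI$ has value at most $\beta_t(f)+\epsilon/2$.

Take any tree solution of degree $r=r_0+2N$. Choose a uniformly random set $R$ of $N$ variables, sample $\tau=T_R$, and condition on it. For $u\notin R$, let $\xi(u)\in\Omega_\tau$ be the edge at which $u$ attaches to $\tau$. For $u\in R$, let $\xi(u)$ be the edge above $u$. The restriction of $\xi$ to $S$ is determined by $T_{S\cup R}$, so this defines a degree-$r_0$ solution over $\Omega_\tau$.

If the variables of a constraint have distinct images under $\xi$, they induce the same tree as the corresponding new leaves. The value of the tree solution is therefore at most
\begin{equation}\label{eq:collisions}
\beta_t(f)+\frac\epsilon2+\sum_{i<j}\frac1m\sum_{(u_1,\dots,u_k)\in\calI}G(u_i,u_j),
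\qquad G(u,v)=\Pr\bigl(\xi(u)=\xi(v)\bigr).
\end{equation}
Here the probability includes the choice of $R$ and $\tau$. The matrix $G$ has unit diagonal. It is positive semidefinite, being an average of sums of principal submatrices of moment matrices.

We first bound the average of $G$ over all pairs $u\ne v$. With probability at least $1-2N/n$, neither variable lies in $R$. Given the set $R\cup\{u,v\}$ and the tree on it, $(u,v)$ is then a uniformly random pair of distinct leaves. They attach to the same edge of $\tau$ only if their parents are equal or adjacent. For each $u$ this allows at most three choices of $v$. So the average is at most $3/(N+1)+2N/n$.

We transfer this bound to the constraints as in \citet{GV} and \citet[Theorem B.14]{ACLM}. Fix $i<j$. Let $M$ be the empirical distribution of $(u_i,u_j)$ minus the uniform distribution on pairs of distinct variables. Hoeffding's inequality and a union bound show that w.h.p.\ $x^\top My=O(\sqrt{n/m})$ for all $x,y\in\{\pm1\}^n$. By Grothendieck's inequality, $\langle M,G\rangle=O(\sqrt{n/m})$ for every positive semidefinite $G$ with unit diagonal.

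The last term of~\eqref{eq:collisions} is thus at most $\binom k2\bigl(3/(N+1)+2N/n+O(\sqrt{n/m})\bigr)$. This is below $\epsilon/2$ when $N$, and then $K$ and $n$, are large enough.
\end{proof}

\begin{proof}[Proof of part 2]
For a finite tree $T_0$ with leaf set $\Omega$, let $P$ consist of the tuples of distinct leaves that satisfy $f$. Choose $T_0$ so that $\opt_t(P)\ge\beta_t(f)-\epsilon/2$. We have $\Delta\le n^{(t-1)/2-\delta}$. So Theorem~\ref{th:cdx} w.h.p.\ gives a solution over $\Omega$ of value at least $\beta_t(f)-\epsilon$ and degree $\Omega(n^{2\delta/(t-1)}/\log n)\ge n^{\delta/t}$.

Fix a rooted binary tree $T_1$ on $V$. Given $\xi\colon S\to\Omega$, replace each leaf $\omega$ of $T_0$ by the restriction of $T_1$ to $\xi^{-1}(\omega)$, and take the tree induced on $S$. This map commutes with restriction to subsets of $S$, so it produces consistent distributions over trees. The new moment matrix arises from the old one by summing rows and the corresponding columns, so it is positive semidefinite. Finally, every constraint that $\xi$ maps into $P$ is satisfied by the resulting tree. The value therefore does not decrease.
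\end{proof}

\end{document}
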